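# Sharp rates in the stochastic homogenization of differential forms

Claude

*Autonomous unpublished manuscript*

**Abstract.** Dario proved that the subadditive energy of a random elliptic system of differential forms converges on cubes of side $L$ at a rate $L^{-\alpha}$, for a small $\alpha>0$. He conjectured the rate $L^{-1}$ with exponential moments. We prove the stronger bound $CL^{-1}+\mathcal O_2(CL^{-d/2})$ and show that both terms are sharp. We also identify the limit of $L$ times the error. For the Dirichlet problem in dimension $d\ge3$, we replace Dario's rate $\varepsilon^\alpha$ by the optimal rate $\varepsilon$.

## 1. Introduction

### 1.1 Setting

Let $d\ge2$, $1\le r\le d$, $V=\Lambda^r(\mathbb R^d)$ and $Q_R=(-R/2,R/2)^d$. We write $\mathrm d$ for the exterior derivative and $\delta$ for its formal adjoint.

Let $a(x)$ be a measurable random field of symmetric endomorphisms of $V$ with $\lambda\le a\le\lambda^{-1}$. Its law is invariant under $\mathbb Z^d$-translations, and its restrictions to sets at distance at least $1$ are independent. For $p,q\in V$ set
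$$
J(U,p,q)=\sup_v\frac1{|U|}\int_U\Big(-\tfrac12\,\mathrm dv\cdot a\,\mathrm dv-p\cdot a\,\mathrm dv+q\cdot\mathrm dv\Big),
$$
where $v$ ranges over the $(r-1)$-forms with $v,\mathrm dv\in L^2(U)$ and $\delta(a\,\mathrm dv)=0$. This is the setting of [D], whose coefficient is our $\star a$ and whose dual variable is our $\star q$. The case $r=1$ is the scalar equation $\nabla\cdot a\nabla v=0$.

For $s\ge1$ let $[Z]_s=\inf\{b>0:\mathbb E\exp(|Z/b|^s)\le2\}$. We write $Z\le\mathcal O_s(b)$ if $[Z_+]_s\le b$. With $\bar a$ the homogenized coefficient, put
$$
\bar J(p,q)=\tfrac12p\cdot\bar ap+\tfrac12q\cdot\bar a^{-1}q-p\cdot q,\qquad
\operatorname{Err}(U)=\sup_{|p|,|q|\le1}|J(U,p,q)-\bar J(p,q)|.
$$

### 1.2 Previous results

Dario [D, Theorem 1] proved that, for some $\alpha>0$ and $C$ depending only on $(d,\lambda)$,
$$
\operatorname{Err}(Q_{3^n})\le\mathcal O_2(C3^{-n\alpha}).\tag{1.1}
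$$
He deduced an error $\mathcal O_2(C\varepsilon^\alpha)$ for the Dirichlet problem [D, Theorem 2], and conjectured that $\operatorname{Err}(Q_{3^n})\le\mathcal O_1(C3^{-n})$ [D, Conjecture 1.2]. I know of no later improvement for forms of general degree.

More is known for scalar equations.

* Armstrong, Kuusi and Mourrat [AKM1] proved (1.1) for every $\alpha<1$, and explained why boundary layers exclude $\alpha>1$.
* Optimal corrector estimates under finite range of dependence are due to the same authors [AKM2] and to Gloria and Otto [GO], who also treat uniformly elliptic systems. See also [AK]. For $r=1$ and $d\ge3$, these estimates lead to the scale $L^{-1}$ for the energy and to the rate $\varepsilon$ for the Dirichlet problem. For $d=2$ the latter rate is $\varepsilon|\log\varepsilon|^{1/2}$ (see [AKM3, Chapter 6]). I do not claim these scalar rates as new.
* Bella, Fischer, Josien and Raithel [BFJR] proved nearly optimal decay of boundary layers for $d\ge3$, assuming a spectral gap inequality and Hölder continuous coefficients.
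* For independent conductances, central limit theorems for the energy centered at its own mean are known, for example [BSW, GN].

### 1.3 New results

**Theorem A (sharp rate and tails).** Let $U_0$ be bounded, open and convex. There are $c,C>0$ depending only on $(d,\lambda,U_0)$ such that, for all $L\ge1$ and $t\ge0$,
$$
\mathbb P\big[\operatorname{Err}(LU_0)\ge CL^{-1}+t\big]\le C\exp(-cL^dt^2).
$$
Equivalently, $\operatorname{Err}(LU_0)\le CL^{-1}+\mathcal O_2(CL^{-d/2})$. In particular, $\operatorname{Err}(Q_{3^n})\le\mathcal O_2(C3^{-n})$, so Dario's conjecture holds in every dimension and degree.

**Theorem B (exact first-order asymptotics).** There are deterministic nonnegative quadratic forms $S,S^*$ on $V$ and a centered Gaussian quadratic form $\Gamma$, with $\Gamma=0$ if $d\ge3$, such that
$$
L\big(J(Q_L,p,q)-\bar J(p,q)\big)\longrightarrow S(p)+S^*(q)+\Gamma(p)-\Gamma(\bar a^{-1}q)
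$$
as $L\to\infty$ through odd integers. The convergence is in law, jointly in $(p,q)$, and all moments converge. If $r\le d-1$, then $S(p)=0$ if and only if $\mathbb EJ(Q_1,p,0)=\bar J(p,0)$.

For the next result, let $U_0$ be a smooth bounded domain. Let $H^1_{\mathrm d,0}$ be the closure of $C_c^\infty(U_0;\Lambda^{r-1})$ in the graph norm of $\mathrm d$, and let $\mathcal K$ be its subspace of closed forms. Given $f\in L^2$ with $\mathrm df\in H^1(U_0)$, let $u^\varepsilon,u\in f+(H^1_{\mathrm d,0}\cap\mathcal K^\perp)$ solve
$$
\delta\big(a(\cdot/\varepsilon)\,\mathrm du^\varepsilon\big)=0,\qquad\delta(\bar a\,\mathrm du)=0 .
$$
These are the solutions of [D, Proposition 5.1]. Let $\|\cdot\|_*$ be the dual norm of $H^1(U_0;V)$, which dominates the $H^{-1}$ norm.

**Theorem C (Dirichlet problem).** If $d\ge3$ and $2\le s<d$, then for all $\varepsilon\in(0,1]$,
$$
\|u^\varepsilon-u\|_{L^2}+\|\mathrm du^\varepsilon-\mathrm du\|_*+\|a(\cdot/\varepsilon)\mathrm du^\varepsilon-\bar a\,\mathrm du\|_*\le\mathcal O_s\big(C\varepsilon\|\mathrm df\|_{H^1}\big),
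$$
with $C=C(d,\lambda,U_0,s)$. If $d=2$, the same holds with $s=2$ and $C_\gamma\varepsilon^\gamma$ in place of $C\varepsilon$, for every $\gamma<1$.

To show sharpness, divide each lattice cell $z+Q_1$, $z\in\mathbb Z^d$, into cubes of side $1/d$. The *checkerboard* is the field equal to $I$ or $2I$ on these cubes, independently and with equal probabilities.

**Proposition D (sharpness).** For the checkerboard and $|p|=1$:

1. If $r\le d-1$, then $S(p)>0$.
2. $\mathbb P[\operatorname{Err}(Q_L)\ge t]\ge\exp(-CL^dt^2)$ whenever $C/L\le t\le c$.
3. If $\mathrm df=p$, then $\liminf_{\varepsilon\to0}\varepsilon^{-2}\,\mathbb E\|\mathrm du^\varepsilon-\mathrm du\|_{H^{-1}}^2>0$.

To my knowledge, the tail bound in Theorem A and the expansion in Theorem B are new even for $r=1$.

The proofs rest on Proposition 3.1, which builds local approximate correctors by iterating averaged projections onto harmonic fields. It needs no large-scale regularity theory.

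Several ideas are borrowed. The use of two dual energies comes from [AS]. Gaining a central-limit factor from locality at each scale is the principle of [AKM2, GO]. Lemma 3.2 is a version of the Murat–Tartar corrector theorem [MT], used in the spirit of [AL]. Section 6 combines the homogenization commutator of [DGO] with a duality argument familiar from the periodic theory [Su].

## 2. Preliminaries

### 2.1 Hodge decomposition

For a bounded open set $U$, equip $L^2(U;V)$ with the inner product $(F,G)_U=\int_UF\cdot aG$ and its norm $\|\cdot\|_U$. It is the orthogonal sum of
$$
\mathcal E(U)=\overline{\mathrm dH^1_0(U;\Lambda^{r-1})},\qquad
\mathcal C(U)=\overline{a^{-1}\delta H^1_0(U;\Lambda^{r+1})},\qquad
\mathcal H(U)=\{w:\mathrm dw=0,\ \delta(aw)=0\}.
$$
Let $\Pi_U^{\mathcal E},\Pi_U^{\mathcal C},\Pi_U^{\mathcal H}$ be the projections. Their values are extended by zero outside $U$.

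On a bounded convex $U$ we use two results from [CM, Section 3]. In both, the potential is given by a bounded linear operator.

* **(P1)** Every closed $F\in L^2(U;V)$ equals $\mathrm dv$ with $v\in H^1(U)$.
* **(P2)** If the zero extension of $F\in L^2(U;V)$ is closed in $\mathbb R^d$, and if $\int F=0$ when $r=d$, then $F=\mathrm d\psi$ with $\psi\in H^1_0(U)$.

By (P2), its Hodge dual and scaling, on a cube $Q$ of side $R$ there are $\psi,\sigma\in H^1_0(Q)$, linear in $F$, with
$$
\Pi_Q^{\mathcal H}F=F+\mathrm d\psi-a^{-1}\delta\sigma,\qquad
\|\nabla(\psi,\sigma)\|_{L^2}+R^{-1}\|(\psi,\sigma)\|_{L^2}\le C\|F\|_{L^2}.\tag{2.1}
$$
This construction commutes with translations. It is continuous, hence measurable, as a function of $a|_Q\in L^2(Q)$.

Since $p\perp\mathcal C(U)$ and $a^{-1}q\perp\mathcal E(U)$, we have
$$
\nu(U,p):=\min_{F\in\mathcal E(U)}\frac{\|p+F\|_U^2}{2|U|}=\frac{\|\Pi_U^{\mathcal H}p\|_U^2}{2|U|},\qquad
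\nu^*(U,q):=\min_{F\in\mathcal C(U)}\frac{\|a^{-1}q+F\|_U^2}{2|U|}=\frac{\|\Pi_U^{\mathcal H}a^{-1}q\|_U^2}{2|U|}.
$$
For convex $U$, (P1) shows that the fields $\mathrm dv$ in the definition of $J$ are exactly the elements of $\mathcal H(U)$. Therefore
$$
J(U,p,q)=\frac{\|\Pi_U^{\mathcal H}(p-a^{-1}q)\|_U^2}{2|U|}=\nu(U,p)+\nu^*(U,q)-p\cdot q\ \ge0.\tag{2.2}
$$
As $\lambda|p|^2\le2\nu\le\lambda^{-1}|p|^2$, (1.1) gives $\lambda\le\bar a\le\lambda^{-1}$.

### 2.2 Orlicz norms

We use the following standard facts, with constants depending on the exponents. For (O3), see [V, Chapter 2].

* **(O1)** $[\cdot]_s$ is a norm, and $[Z_1Z_2]_s\le[Z_1]_{s_1}[Z_2]_{s_2}$ if $1/s=1/s_1+1/s_2$. For a random function $Z(x)$ and $1\le\mu<\infty$, Minkowski's inequality gives $\big[\|Z\|_{L^\mu}\big]_s\le C\big\|[Z]_s\big\|_{L^\mu}$.
* **(O2)** If $|Z|\le M$ and $s\ge2$, then $[Z]_s\le M^{1-2/s}[Z]_2^{2/s}$. Also, $[\max_{i\le N}|Z_i|]_s\le C\log(2N)\max_i[Z_i]_s$.
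* **(O3)** Suppose that centered variables $Z_1,\dots,Z_N$ split into a bounded number of families, each consisting of independent variables. If all $[Z_i]_2\le b$, then $[\sum Z_i]_2\le Cb\sqrt N$. If all $[Z_i]_1\le b$, then $\log\mathbb E\exp(\theta\sum Z_i)\le CN\theta^2b^2$ for $|\theta|\le c/b$.

### 2.3 Stationary fields

A random field is *stationary* if $F(x+z,a)=F(x,a(\cdot+z))$ for $z\in\mathbb Z^d$. We then write $\langle F\rangle=\mathbb E\int_{Q_1}F$. It is *$R$-local* if $F|_D$ is determined by $a|_{D+Q_R}$ for every open $D$. Thus (O3) applies to centered integrals of a $CR$-local field over the cubes of a grid of mesh $R\ge1$.

Fix $\chi\in C_c^\infty(Q_2)$ with $\chi\ge0$ and $\sum_{z\in\mathbb Z^d}\chi(\cdot-z)=1$. Let $F,G,\Psi,\Sigma$ be stationary fields which, together with $\nabla\Psi$ and $\nabla\Sigma$, are square integrable on $Q_1$ in mean. Testing with $\chi\Psi$ or $\chi\Sigma$ and taking expectations gives
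$$
\langle\mathrm d\Psi\cdot G\rangle=0\ \text{ if }\delta G=0,\qquad
\langle\delta\Sigma\cdot F\rangle=0\ \text{ if }\mathrm dF=0.\tag{2.3}
$$

Finally, let
$$
N_RF(x)=\Big(R^{-d}\int_{x+Q_R}|F|^2\Big)^{1/2}.
$$
For $R'\ge R$, the quantity $(N_{R'}F)^2$ is at most $2^d$ times an average of values of $(N_RF)^2$. Bounds on $N_RF$ that are uniform in $x$ therefore pass to $N_{R'}F$. If $F$ is stationary and $R$ is an integer, then $\mathbb E(N_RF)^2=\langle|F|^2\rangle$.

## 3. A multiscale construction of the corrector

The fields $X,E,G,\psi,\sigma$ below take values in linear maps defined on $V$, and all operations act column by column. Put
$$
X_0=I-a^{-1}\bar a .
$$

**Proposition 3.1.** For each $\kappa\in(0,1)$ there are an integer $K\ge2$ and a constant $C$, depending only on $(d,\lambda,\kappa)$, with the following property. With $R_n=K^n$, there are stationary $CR_n$-local fields $X_n,\psi_n,\sigma_n$ such that
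$$
X_{n+1}=X_n+\mathrm d\psi_n-a^{-1}\delta\sigma_n .
$$
Moreover, if $\Phi_n=|X_n|+|\nabla(\psi_n,\sigma_n)|+R_n^{-1}|(\psi_n,\sigma_n)|$ and $Y_n=N_{R_n}\Phi_n$, then for every $x$,
$$
Y_n(x)\le CR_n^{\kappa},\qquad[Y_n(x)]_2\le CR_n^{\kappa-d/2}.\tag{3.1}
$$

We first prove a deterministic lemma. The important point is that $C_1$ does not depend on $\vartheta$.

**Lemma 3.2.** There is $C_1(d,\lambda)$ such that, for all $\vartheta,M>0$, the following holds for some $\gamma=\gamma(\vartheta,M,d,\lambda)>0$. Let $a$ and the constant $\bar a$ be symmetric, with spectra in $[\lambda,\lambda^{-1}]$. Suppose that $E=I+\mathrm d\psi$ and $G=\bar a+\delta\sigma$, with $\psi,\sigma\in H^1(Q_3)$, satisfy
$$
\|E\|_{L^2(Q_3)}\le M,\qquad\|(\psi,\sigma)\|_{L^2(Q_3)}+\|aE-G\|_{L^2(Q_3)}\le\gamma .
$$
Then for each $w\in\mathcal H(Q_3)$ with $\|w\|_{L^2}\le1$ there is $\bar w$ with
$$
\|\bar w\|_{C^{d+1}(Q_2)}\le C_1,\qquad\|w-E\bar w\|_{L^2(Q_2)}\le\vartheta .
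$$

*Proof.* We recall the div–curl lemma: if closed $F_j\rightharpoonup F$ and co-closed $H_j\rightharpoonup H$ in $L^2(Q_3)$, then $F_j\cdot H_j\to F\cdot H$ in distributions. Indeed, by (P1) and Rellich's theorem, $F_j=\mathrm dv_j$ with $v_j$ strongly convergent in $L^2$, and $\int\eta F_j\cdot H_j=-\int(\mathrm d\eta\wedge v_j)\cdot H_j$ for test functions $\eta$.

Suppose the lemma fails along a sequence with $\gamma_j\to0$. After extraction, $\bar a_j\to\bar a$, $w_j\rightharpoonup\bar w$ and $a_jw_j\rightharpoonup g$. Also $E_j\rightharpoonup I$ and $G_j\rightharpoonup\bar a$. For $e\in V$, the difference $E_je\cdot a_jw_j-w_j\cdot G_je$ tends to $0$ in $L^1$. The div–curl lemma therefore gives $g=\bar a\bar w$.

Hence $\mathrm d\bar w=0$ and $\delta(\bar a\bar w)=0$. This constant-coefficient system is elliptic, since for unit $\xi\in\mathbb R^d$ and $v\in V$,
$$
\lambda|v|^2\le v\cdot\bar av=\iota_\xi v\cdot\iota_\xi\bar av+(\xi\wedge v)\cdot(\xi\wedge\bar av)\le C|v|\big(|\iota_\xi\bar av|+|\xi\wedge v|\big).
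$$
So $\bar w$ is smooth, and interior estimates give $\|\bar w\|_{C^{d+1}(Q_2)}\le C_1(d,\lambda)$.

By the div–curl lemma, each of the four products in the expansion of $(w_j-E_j\bar w)\cdot(a_jw_j-G_j\bar w)$ tends to $\bar w\cdot\bar a\bar w$. The whole expression thus tends to $0$ in distributions. Its second factor is $a_j(w_j-E_j\bar w)+o(1)$ in $L^2_{\rm loc}$. Hence $w_j-E_j\bar w\to0$ in $L^2(Q_2)$, a contradiction. ∎

*Proof of Proposition 3.1.* In this proof $C$ depends only on $(d,\lambda)$, while $C_K$ may also depend on $K$.

**Step 1: construction.** For an integer $R$, the functions $R^{-d}\chi((\cdot-z)/R)$, $z\in\mathbb Z^d$, sum to $1$. Write $R'=R_{n+1}$ and define
$$
X_{n+1}=R'^{-d}\sum_{z\in\mathbb Z^d}\Pi^{\mathcal H}_{z+Q_{3R'}}\Big(\chi\Big(\frac{\cdot-z}{R'}\Big)X_n\Big).
$$
Define $\psi_n,\sigma_n$ by the same sum of the potentials in (2.1). These fields are stationary. By induction, $X_{n+1},\psi_n,\sigma_n$ are $12R_{n+1}$-local.

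At most $(4R')^d$ terms of the sum meet a given cube of side $R'$. So (2.1) gives
$$
N_{R'}X_{n+1}\le CN_{6R'}X_n,\qquad Y_n\le C_KN_{6R'}X_n .
$$
It therefore suffices to bound
$$
b_n=\sup_x\|N_{R_n}X_n(x)\|_{L^\infty(\mathbb P)},\qquad x_n=\sup_x[N_{R_n}X_n(x)]_2 .
$$
We already have $b_0\le C$ and $b_{n+1}\le Cb_n$.

**Step 2: a corrector at a fixed scale.** For $\ell$ a power of $3$, let
$$
\hat X_\ell=\ell^{-d}\sum_{z\in\mathbb Z^d}\Pi^{\mathcal H}_{z+Q_\ell}X_0=X_0+\mathrm d\hat\psi-a^{-1}\delta\hat\sigma,
$$
again with the potentials from (2.1). Put $\hat E=I+\mathrm d\hat\psi$ and $\hat G=\bar a+\delta\hat\sigma$, so that $a\hat E-\hat G=a\hat X_\ell$. These fields are stationary and $2\ell$-local, and
$$
N_\ell\hat X_\ell+N_\ell\hat E+\ell^{-1}N_\ell(\hat\psi,\hat\sigma)\le C.\tag{3.2}
$$
By Jensen's inequality, stationarity, (2.2) and (1.1),
$$
\langle\hat X_\ell p\cdot a\hat X_\ell p\rangle\le2\,\mathbb EJ(Q_\ell,p,\bar ap)\le C\ell^{-\alpha}|p|^2.\tag{3.3}
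$$

We claim that, for unit $e,p\in V$,
$$
|\langle\hat Ee\cdot aX_np\rangle|\le C\ell^{-\alpha/2}x_n.\tag{3.4}
$$
For any power $\ell'$ of $3$, the field $F=(X_n-\hat X_{\ell'})p$ has the form $\mathrm d\Psi-a^{-1}\delta\Sigma$ with $\Psi,\Sigma$ stationary. By (2.3) the two terms are orthogonal for the weight $a$, so $\langle|\mathrm d\Psi|^2\rangle\le C\langle|F|^2\rangle$. Using (2.3) twice more,
$$
\langle\hat Ee\cdot aF\rangle=\langle a\hat Ee\cdot\mathrm d\Psi\rangle=\langle(a\hat E-\hat G)e\cdot\mathrm d\Psi\rangle .
$$
By (3.3), this is at most $C\ell^{-\alpha/2}\langle|F|^2\rangle^{1/2}$ in absolute value. Letting $\ell'\to\infty$ and using (3.3) again proves (3.4).

**Step 3: the bad event.** Take $\gamma$ from Lemma 3.2 with $\vartheta=K^{-d/2}$ and with $M=M(d,\lambda)$ large enough for (3.2). Fix $\ell=\ell(K,d,\lambda)$ so large that
$$
\ell^{-\alpha/2}\le K^{-d/2},\qquad3^d\langle|a\hat X_\ell|^2\rangle\le\gamma^2/8 .
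$$
Write $R=R_n$ and $R'=KR$. Let $A=R'^{-d}\int_{Q_{3R'}}|a\hat X_\ell|^2$ and $\mathcal B=\{A>\gamma^2/4\}$. Since $\mathbf 1_{\mathcal B}\le8\gamma^{-2}|A-\mathbb EA|$, (O3) and (3.2) give
$$
[\mathbf 1_{\mathcal B}]_2\le C_KR^{-d/2}.\tag{3.5}
$$
For $n\ge n_0(K,d,\lambda)$ we have $R\ge\max(\ell,K^{d/2})$ and $C\ell/R'\le\gamma/2$. Outside $\mathcal B$, the fields $\hat E(R'\cdot)$ and $\hat G(R'\cdot)$ then satisfy the hypotheses of Lemma 3.2.

**Step 4: contraction.** Let $n\ge n_0$ and $|p|=1$. By stationarity and the triangle inequality, $[N_{R'}(X_{n+1}p)(x)]_2\le C[Z]_2$, where
$$
Z=\sup\Big\{R'^{-d}\int\chi(x/R')\,X_np\cdot aw\,dx\ :\ w\in\mathcal H(Q_{3R'}),\ \|w\|_{L^2}\le R'^{d/2}\Big\}.
$$
We always have $Z\le Cb_n$. Outside $\mathcal B$, Lemma 3.2 lets us replace $w$ by $\hat E\,\bar w(\cdot/R')$. With $\xi=\hat E^{\mathsf T}aX_np$, this gives
$$
Z\le Cb_n\mathbf 1_{\mathcal B}+CK^{-d/2}N_{2R'}X_n(0)+C\sup_g\Big|R'^{-d}\int\xi(x)\cdot g(x/R')\,dx\Big|.\tag{3.6}
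$$
The supremum is over $g\in C_c^{d+1}(Q_2;V)$ of norm at most $1$. We split $\xi=\mathbb E\xi+(\xi-\mathbb E\xi)$.

The function $\mathbb E\xi$ is $\mathbb Z^d$-periodic. By (3.4), its contribution to the supremum is at most
$$
C|\langle\xi\rangle|+CR'^{-1}\langle|\xi|\rangle\le CK^{-d/2}x_n .
$$

For the centered part, expand $g$ in a Fourier series on $Q_2$. Its contribution is at most
$$
C\sum_{j\in\mathbb Z^d}(1+|j|)^{-d-1}\Big|R'^{-d}\int_{Q_{2R'}}(\xi-\mathbb E\xi)\,e^{i\pi j\cdot x/R'}dx\Big| .
$$
Divide $Q_{2R'}$ into $(2K)^d$ cubes of side $R$. By Cauchy–Schwarz and (3.2), each cube contributes to the normalized integral a centered variable with $[\cdot]_2\le CK^{-d}x_n$. The field $\xi$ is $12R$-local, so (O3) applies with a constant independent of $K$. Each normalized integral therefore has $[\cdot]_2\le CK^{-d/2}x_n$, uniformly in $j$, and we may sum over $j$.

Combining these bounds with (3.5) and (3.6), we find $C_*=C_*(d,\lambda)\ge2$ such that
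$$
b_n\le C(C_*/2)^n,\qquad x_{n+1}\le C_*K^{-d/2}x_n+C_Kb_nR_n^{-d/2}\quad(n\ge n_0).
$$
Thus $C_*^{-n}R_n^{d/2}x_n$ increases by at most $C_K2^{-n}$ at step $n\ge n_0$. Since $x_n\le2b_n$ for all $n$, we get $x_n\le C_KC_*^nR_n^{-d/2}$. Choosing $K$ with $K^\kappa\ge C_*$ proves (3.1). ∎

Define
$$
E_n=I+\sum_{k<n}\mathrm d\psi_k,\qquad G_n=\bar a+\sum_{k<n}\delta\sigma_k,\qquad\text{so that}\quad X_n=E_n-a^{-1}G_n .
$$
By (3.1), $E_n$ converges in the norm $\langle|\cdot|^2\rangle^{1/2}$ to a stationary field $E_\infty$, and $G_n\to aE_\infty$. Hence $\mathrm dE_\infty=0$ and $\delta(aE_\infty)=0$. By (2.3),
$$
\langle aE_\infty\rangle=\bar a,\qquad
\langle E_\infty p\cdot aE_\infty p\rangle=\lim_n\langle E_np\cdot G_np\rangle=p\cdot\bar ap.\tag{3.7}
$$

## 4. Proof of Theorem A

From now on constants may depend on $K$ and $U_0$. In Sections 4 and 5 we take $\kappa=1/4$. We fix $p$ with $|p|\le2$ and write $X_k,\psi_k,\dots$ for $X_kp,\psi_kp,\dots$. Set $R_{-1}=1$ and $\Phi_{-1}=1$. By (3.1), for $k\ge-1$,
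$$
\langle\Phi_k^2\rangle\le CR_k^{-3/2},\qquad\Big[\int_{x+Q_{R_k}}\Phi_k^2\Big]_1\le CR_k^{1/2}.\tag{4.1}
$$

Let $U=LU_0$. Until the last step, $U_0$ may be any bounded Lipschitz domain. Put
$$
\rho=\operatorname{dist}(\cdot,\mathbb R^d\setminus U),\qquad\eta_k=\min\{1,(\rho/R_k-1)_+\}\quad(k\ge0).
$$
For $R\ge1$, at most $CRL^{d-1}$ lattice cells meet $\{x\in\overline U:\rho\le R\}$. Also, $\eta_k=0$ when $R_k\ge CL$.

**Step 1: a test field.** Let
$$
W_m=p+\sum_{0\le k<m}\mathrm d(\eta_k\psi_k)\in p+\mathcal E(U).
$$
The field $\mathrm d(\eta_k\psi_k)$ vanishes almost everywhere outside $\{\rho>R_k\}$. On that set $\eta_j=1$ for $j<k$, so $W_k=E_k=X_k+a^{-1}G_k$ there. Since $\int G_k\cdot\mathrm d(\eta_k\psi_k)=0$, telescoping gives
$$
\|W_m\|_U^2=\sum_{-1\le k<m}\int_Ue_k^U,\tag{4.2}
$$
where
$$
e_{-1}^U=p\cdot ap,\qquad e_k^U=\mathrm d(\eta_k\psi_k)\cdot a\big(2X_k+\mathrm d(\eta_k\psi_k)\big).
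$$

Let $e_k$ be the stationary field obtained by replacing $\eta_k$ with $1$. Both $e_k$ and $e_k^U$ are $CR_k$-local and bounded in absolute value by $C\Phi_k^2$. They agree on $\{\rho>2R_k\}$. The same telescoping, using (2.3) and (3.7), gives
$$
\sum_{k\ge-1}\langle e_k\rangle=p\cdot\bar ap.\tag{4.3}
$$

**Step 2: the mean.** Counting the cells near $\partial U$ and using (4.1),
$$
\Big|\mathbb E\int_Ue_k^U-|U|\langle e_k\rangle\Big|\le CL^{d-1}R_k^{-1/2}.\tag{4.4}
$$
Summing over $k<m$ and using (4.3),
$$
\mathbb E\|W_m\|_U^2\le|U|\big(p\cdot\bar ap+CL^{-1}+CR_m^{-3/2}\big).\tag{4.5}
$$

**Step 3: the fluctuations.** Let $D_k=\int_Ue_k^U-\mathbb E\int_Ue_k^U$. It vanishes if $R_k\ge CL$. Otherwise, a grid of mesh $R_k$ splits it into at most $C(L/R_k)^d$ centered terms with $[\cdot]_1\le CR_k^{1/2}$. Since $d\ge2$, (O3) gives
$$
\log\mathbb Ee^{\theta D_k}\le C\theta^2L^dR_k^{-1}\qquad\text{for }|\theta|\le cR_k^{-1/2}.\tag{4.6}
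$$
Take $\omega_k=cR_k^{-1/2}$ with $\sum_k\omega_k\le1$. For $|\theta|\le c'/R_m$, Hölder's inequality gives
$$
\log\mathbb E\exp\Big(\theta\sum_{k<m}D_k\Big)\le\sum_{k<m}\omega_k\log\mathbb Ee^{\theta D_k/\omega_k}\le C\theta^2L^d .
$$
Given $t\in(0,1]$, let $m\ge0$ be minimal with $R_m\ge1/t$. Apply Chernoff's bound with $\theta$ a small multiple of $t$. Together with (4.5), this yields
$$
\mathbb P\big[\nu(U,p)>\tfrac12p\cdot\bar ap+CL^{-1}+Ct\big]\le\exp(-cL^dt^2).\tag{4.7}
$$

**Step 4: the dual energy.** Use the test field
$$
W_m^*=a^{-1}\Big(\bar ap+\sum_{0\le k<m}\delta(\eta_k\sigma_k)\Big)\in a^{-1}\bar ap+\mathcal C(U).
$$
On $\{\rho>R_k\}$ we have $W_k^*=E_k-X_k$, and $\int E_k\cdot\delta(\eta_k\sigma_k)=0$. So (4.2) and (4.3) hold for $W_m^*$ with the densities
$$
\bar ap\cdot a^{-1}\bar ap\quad(k=-1),\qquad\delta(\eta_k\sigma_k)\cdot\big(-2X_k+a^{-1}\delta(\eta_k\sigma_k)\big)\quad(k\ge0).
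$$
These have the same bounds and locality as $e_k^U$. Hence (4.7) also holds with $\nu^*(U,\bar ap)$ in place of $\nu(U,p)$.

**Step 5: conclusion.** For convex $U$, (2.2) gives
$$
\big(\nu(U,p)-\tfrac12p\cdot\bar ap\big)+\big(\nu^*(U,\bar ap)-\tfrac12p\cdot\bar ap\big)=J(U,p,\bar ap)\ge0.\tag{4.8}
$$
An upper bound on either bracket is therefore a lower bound on the other. Both are quadratic forms in $p$, so by polarization finitely many $p$ control $\operatorname{Err}(U)$. This proves the theorem for $t\le1$. Larger $t$ follow because $\operatorname{Err}(U)\le C$. ∎

## 5. Proof of Theorem B

Let $U=Q_L$ with $L$ odd, so that $U$ is a union of lattice cells. Let $W,W^*$ be the eventual values of $W_m,W_m^*$, and put $B=W-W^*$. Since $W\perp\mathcal C(U)$ and $W^*\perp\mathcal E(U)$,
$$
\begin{aligned}
2L^d\nu(U,p)&=\|W\|_U^2-\|\Pi_U^{\mathcal E}B\|_U^2,\\
2L^dJ(U,p,\bar ap)&=\|B\|_U^2-\|\Pi_U^{\mathcal E}B\|_U^2-\|\Pi_U^{\mathcal C}B\|_U^2 .
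\end{aligned}\tag{5.1}
$$
On $\{\rho\le1\}$ we have $B=X_0$. On $\{R_k<\rho\le R_{k+1}\}$ we have
$$
B=X_k+\mathrm d(\eta_k\psi_k)-a^{-1}\delta(\eta_k\sigma_k),
$$
so $|B|\le C\Phi_k$ there. By (4.1), for a lattice cell $D\subset U$ at distance $j$ from $\partial U$,
$$
\mathbb E\int_D|B|^2\le C(1+j)^{-3/2}.\tag{5.2}
$$
In particular, $\mathbb E\|B\|_U^2\le CL^{d-1}$.

**Step 1: the boundary layer.** We show that $\|B\|_U^2$, $\|\Pi_U^{\mathcal E}B\|_U^2$ and $\|\Pi_U^{\mathcal C}B\|_U^2$, divided by $L^{d-1}$, converge in $L^1(\mathbb P)$ to constants.

Fix an integer $t\ge2$. Along each face of $U$, lay a grid of cubes of side $t^4$ that lie in $U$, rest on that face, and are unions of lattice cells. Keep those at distance at least $2t^4$ from all other faces. Call the resulting disjoint family $\mathcal Q$.

Let $\zeta_1:[0,\infty)\to[0,1]$ equal $1$ on $[0,t]$, vanish on $[t^2,\infty)$, and be affine in the logarithm in between. On each $Q\in\mathcal Q$ set
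$$
\zeta=\zeta_1(\rho)\,\min\{1,\ t^{-3}\operatorname{dist}(\cdot,\text{lateral faces of }Q)\},
$$
and set $\zeta=0$ elsewhere. Then $\zeta$ is Lipschitz on $U$ and $\rho|\nabla\zeta|\le2/\log t$.

At each depth $j<t$, the number of lattice cells on which $\zeta\not\equiv1$ is at most $Ct^{-1}L^{d-1}+C_tL^{d-2}$. So (5.2) gives
$$
\limsup_{L\to\infty}L^{1-d}\,\mathbb E\|(1-\zeta)B\|_U^2\le Ct^{-1/2}.\tag{5.3}
$$

By (P2), scaling and Hardy's inequality, $\Pi_U^{\mathcal E}B=\mathrm d\psi$ with $\psi\in H^1_0(U)$ and $\|\psi/\rho\|_{L^2}\le C\|B\|_U$. The restriction of $\zeta\psi$ to each $Q\in\mathcal Q$ lies in $H^1_0(Q)$. Since $\bigoplus_Q\mathcal E(Q)\subset\mathcal E(U)$,
$$
\begin{aligned}
\|\Pi_U^{\mathcal E}B\|_U^2\ \ge\ \sum_{Q\in\mathcal Q}\|\Pi_Q^{\mathcal E}B\|_Q^2
&\ge2(B,\mathrm d(\zeta\psi))_U-\|\mathrm d(\zeta\psi)\|_U^2\\
&\ge\|\Pi_U^{\mathcal E}B\|_U^2-2\|B\|_U\|(1-\zeta)B\|_U-\frac{C}{\log t}\|B\|_U^2 .
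\end{aligned}
$$

On $Q\in\mathcal Q$, the function $\rho$ is the distance to a single face, and only scales $R_k<t^4$ enter $B$. For fixed $t$, the variables $\|\Pi_Q^{\mathcal E}B\|_Q^2$ are therefore bounded and have finite range of dependence. Their law depends only on which of the $2d$ faces $Q$ rests on, and not on $L$. By the law of large numbers, their sum divided by $L^{d-1}$ converges in $L^1$ to a constant $c_t$. With (5.3), we obtain
$$
\limsup_{L\to\infty}\mathbb E\big|L^{1-d}\|\Pi_U^{\mathcal E}B\|_U^2-c_t\big|\le C/\log t .
$$
Thus $(c_t)$ is Cauchy, and the claim follows for $\Pi_U^{\mathcal E}B$.

For $\Pi_U^{\mathcal C}B=a^{-1}\delta\sigma$, use the competitor $a^{-1}\delta(\zeta\sigma)$ in the same way. For $B$ itself, use $0\le\|B\|_U^2-\sum_Q\|B\|_Q^2\le\|(1-\zeta)B\|_U^2$.

**Step 2: the bulk.** By (4.2) and (4.3),
$$
L^{1-d}\big(\|W\|_U^2-L^d\,p\cdot\bar ap\big)=\sum_kL^{1-d}\,\mathbb E\int_U(e_k^U-e_k)+L^{1-d}\sum_kD_k .
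$$
For fixed $k$, only cells within distance $2R_k$ of $\partial U$ contribute to the first term. Apart from $O_k(L^{d-2})$ cells near two faces, the contribution of a cell depends only on its face and its depth. Each summand therefore converges as $L\to\infty$. By (4.4) and dominated convergence, so does the sum.

By (4.6), $\mathbb ED_k^2\le CL^d/R_k$. If $d\ge3$, the second term thus tends to $0$ in $L^2$.

If $d=2$, the tail $L^{-1}\sum_{k\ge m}D_k$ has $L^2$ norm at most $CR_m^{-1/2}$, uniformly in $L$. For fixed $m$, the sum $L^{-1}\sum_{k<m}D_k$ differs by $O_m(L^{-1/2})$ in $L^2$ from
$$
L^{-1}\sum_{z\in\mathbb Z^2\cap U}\ \int_{z+Q_1}\sum_{k<m}(e_k-\langle e_k\rangle).
$$
Viewed as quadratic forms in $p$, these summands are bounded, centered, stationary and finitely dependent. The central limit theorem for finitely dependent fields applies. Letting $m\to\infty$, we conclude that $L^{-1}\sum_kD_k$ converges in law to a centered Gaussian quadratic form, which we call $2\Gamma$.

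By (5.1) and Step 1, $L(\nu(U,p)-\frac12p\cdot\bar ap)$ converges in law to $S(p)+\Gamma(p)$ with $S$ deterministic. Likewise $LJ(U,p,\bar ap)$ converges in probability to a deterministic quadratic form. Now (4.8) and (2.2) give the stated limit.

Theorem A gives convergence of moments. Subadditivity gives $\mathbb E\nu(Q_L,p)\ge\lim_n\mathbb E\nu(Q_{3^nL},p)=\frac12p\cdot\bar ap$, and likewise for $\nu^*$. Hence $S,S^*\ge0$.

**Step 3: when the surface term vanishes.** Let $F=E_\infty p-p$ and $w=\Pi_U^{\mathcal H}p$. Then $E_\infty p-w\in\mathcal H(U)$ and $w-p\in\mathcal E(U)$. Expanding the square and using (3.7),
$$
\mathbb E\operatorname{dist}(F,\mathcal E(U))^2=\mathbb E\|E_\infty p-w\|_U^2=L^d\big(2\,\mathbb E\nu(U,p)-p\cdot\bar ap\big).\tag{5.4}
$$

Suppose $r\le d-1$ and $S(p)=0$, so that (5.4) is $o(L^{d-1})$. Let $H=\{x_i<1/2\}$, and let $\varphi$ be a smooth compactly supported $(r+1)$-form. For large $L$, there are at least $c_\varphi L^{d-1}$ lattice vectors $z$ such that the sets $z+\operatorname{supp}\varphi$ are disjoint and $U$ coincides with $z+H$ on $z+\operatorname{supp}\varphi$. Since $\int_U(w-p)\cdot\delta\varphi(\cdot-z)=0$, stationarity and Cauchy–Schwarz give
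$$
L^{d-1}\,\mathbb E\Big|\int_HF\cdot\delta\varphi\Big|^2\le C_\varphi\,\mathbb E\|E_\infty p-w\|_U^2=o(L^{d-1}).
$$
So $\mathbf 1_HF$ is almost surely closed in $\mathbb R^d$. As $F$ is stationary and closed, the same holds for both half-spaces bounded by any hyperplane $\{x_i=j+\frac12\}$, $j\in\mathbb Z$.

It follows that $\int_{Q_1}F\cdot\delta\varphi=0$ for all test forms $\varphi$ vanishing near the $(d-2)$-dimensional faces of $Q_1$. These faces have zero $H^1$-capacity, so such $\varphi$ are dense in $H^1(\mathbb R^d)$. Thus $\mathbf 1_{Q_1}F$ is closed, and (P2) gives
$$
F|_{Q_1}\in\mathcal E(Q_1)\quad\text{almost surely}.\tag{5.5}
$$
By (5.4) with $L=1$, this means $\mathbb E\nu(Q_1,p)=\frac12p\cdot\bar ap$. The converse follows from subadditivity. ∎

## 6. Proof of Theorem C

We use two deterministic results for smooth bounded domains.

* **(R1)** $\|\mathrm du\|_{H^1(U_0)}\le C\|\mathrm df\|_{H^1(U_0)}$ [D, Proposition A.4].
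* **(R2)** $\|v\|_{L^2}\le C\|\mathrm dv\|_*$ for $v\in H^1_{\mathrm d,0}\cap\mathcal K^\perp$ [D, proof of Theorem 2, Step 4].

**Step 1: reduction to the commutator.** Let $\bar\Pi$ be the projection onto $\mathcal E(U_0)$ that is orthogonal for the weight $\bar a$. We claim that it is bounded on $H^1(U_0;V)$. On exact forms this is (R1), because $\bar\Pi\,\mathrm df=\mathrm df-\mathrm du$. For general $g$, extend it to $H^1(\mathbb R^d)$ and project its Fourier transform $\bar a$-orthogonally onto $\xi\wedge\Lambda^{r-1}$. This gives a closed $g'$ with $\|g'\|_{H^1}\le C\|g\|_{H^1}$ and $\delta\bar a(g-g')=0$. Then $\bar\Pi g=\bar\Pi g'$, and $g'$ is exact on $U_0$ by (P1) on a large cube.

Let $\Xi=(a(\cdot/\varepsilon)-\bar a)\,\mathrm du^\varepsilon$. Since $\mathrm du^\varepsilon-\mathrm du\in\mathcal E(U_0)$, the two equations give
$$
\int_{U_0}(\mathrm du^\varepsilon-\mathrm du)\cdot\bar ag=\int_{U_0}\bar a\,\mathrm du^\varepsilon\cdot\bar\Pi g=-\int_{U_0}\Xi\cdot\bar\Pi g .
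$$
The difference of the fluxes is $\Xi+\bar a(\mathrm du^\varepsilon-\mathrm du)$. With (R2), all three errors in the theorem are therefore at most $C\|\Xi\|_*$.

**Step 2: rescaling.** Put $L=1/\varepsilon$, $U=LU_0$, $w=(\mathrm du^\varepsilon)(\cdot/L)$ and $h=(\mathrm du)(\cdot/L)$. For the rest of this section, integrals and the norms $\|\cdot\|_\mu$ refer to the measure $L^{-d}dx$ on $\mathbb R^d$. The local averages $N_R$ are unchanged. By Fubini's theorem,
$$
\|N_RF\|_2=\|F\|_2,\qquad\int|F||G|\le\int N_RF\,N_RG .
$$
Let $\mathcal G=\{g:\|g\|_2+L\|\nabla g\|_2\le1\}$. By (R1), Sobolev extension and homogeneity, we may assume $h\in\mathcal G$. Since $aX_0=a-\bar a$, we must bound
$$
T=\sup_{g\in\mathcal G}\Big|\int_Uaw\cdot X_0g\Big| .
$$

Let $\Sigma_R=\{x:\operatorname{dist}(x,\partial U)<R\}$ and $\mu=2+2/d$. The trace inequality on surfaces parallel to $\partial U$ and the Sobolev inequality give, for $g\in\mathcal G$,
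$$
\|\mathbf 1_{\Sigma_R}g\|_2\le C(R/L)^{1/2},\qquad\|\mathbf 1_{\Sigma_R}g\|_\mu\le C(R/L)^{1/\mu}.\tag{6.1}
$$

Fix $s_1>s$, define $s_2$ by $1/s=1/s_1+1/s_2$, and apply Proposition 3.1 with $\kappa<\min(1,d/s_2)$. We choose $s_1$ and $\kappa$ at the end. Replace $Y_0$ by $Y_0+1$, and put $Y_{-1}=1$. By (3.1) and (O2), for $t\ge2$ and $M\ge1$,
$$
\Big[\sup_{x+Q_{MR_k}}Y_k\Big]_t\le C\log(2M)\,y_k(t),\qquad y_k(t):=R_k^{\kappa-d/t}.\tag{6.2}
$$
Here we used that $Y_k$ is bounded by a constant times the maximum of its values at nearby points of $R_k\mathbb Z^d$. All sums below run over $R_k\le CL$, and we write $\tau_k=R_k/L$.

**Step 3: a multiscale expansion.** Let $\varrho_R$ be a standard mollifier supported in $Q_R$. With $\eta_k$ as in Section 4, put $g_{-1}=\mathbf 1_Ug$ and $g_k=\eta_k(\varrho_{R_k}*g)$. Define
$$
B[g]=X_0g_{-1}+\sum_{k\ge0}\big(\mathrm d(\psi_kg_k)-a^{-1}\delta(\sigma_kg_k)\big).
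$$
Since $w\in\mathcal H(U)$, we have $\int_Uaw\cdot X_0g=\int_Uaw\cdot B[g]$. The Leibniz rule and summation by parts give $B[g]=\sum_{k\ge0}B_k[g]$, where
$$
|B_k[g]|\le|X_k|\,|g_{k-1}-g_k|+C|(\psi_k,\sigma_k)|\,|\nabla g_k| .
$$
We claim that
$$
N_{R_k}B_k[g]\le CY_k\big(A_k+A_k'\big),\qquad A_k=R_kN_{2R_k}\nabla g,\quad A_k'=\mathbf 1_{\Sigma_{CR_k}}N_{2R_k}g.\tag{6.3}
$$
For $k\ge1$, consider $|g_{k-1}-g_k|+R_k|\nabla g_k|$ on $x+Q_{R_k}$. It is always at most $CN_{2R_k}g(x)$. If $x\notin\Sigma_{CR_k}$, the cutoffs are both $1$ or both $0$ on this cube, and Poincaré's inequality bounds it by $CA_k(x)$. For $k=0$, the bounds on $g_{-1}-g_0$ hold in $L^2(x+Q_1)$, which suffices because $X_0$ is bounded. This proves (6.3).

We have $\|A_k\|_2\le\tau_k$. By (6.1) and Jensen's inequality, $\|A_k'\|_\mu\le C\tau_k^{1/\mu}$. Hölder's inequality with $1/\mu+1/\mu'=1/2$, followed by (O1), gives
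$$
\Big[\sup_{g\in\mathcal G}\|Y_kA_k'\|_2\Big]_t\le C\tau_k^{1/\mu}\big[\|\mathbf 1_{\Sigma_{CR_k}}Y_k\|_{\mu'}\big]_t\le C\tau_k^{1/2}y_k(t).\tag{6.4}
$$
The left side of (6.3) is supported in $Q_{CL}$, where (6.2) bounds $\sup Y_k$. Since $\tau_k\log(C/\tau_k)\le C\tau_k^{1/2}$, the variable $Z=\sup_{g\in\mathcal G}\|B[g]\|_2$ satisfies
$$
[Z]_{2s}\le C\sum_k\tau_k^{1/2}y_k(2s).\tag{6.5}
$$

Now let $W=\sum_{j\ge-1}W^j$, where $W^{-1}=\mathbf 1_Uh$ and $W^j=\mathrm d(\psi_jh_j)$. Then $W-w\in\mathcal E(U)$. Both $w$ and
$$
W-B[h]=a^{-1}\Big(\bar ah+\sum_j\delta(\sigma_jh_j)\Big)
$$
are orthogonal to $\mathcal E(U)$. Hence $W-w=\Pi_U^{\mathcal E}B[h]$, and
$$
T\le CZ^2+C\sum_k\sup_{g\in\mathcal G}\int|W|\,|B_k[g]| .\tag{6.6}
$$

**Step 4: the last sum.** By (6.3),
$$
\int|W|\,|B_k[g]|\le C\tau_k\|Y_kN_{R_k}W\|_2+C\|\mathbf 1_{\Sigma_{CR_k}}N_{R_k}W\|_2\,\|Y_kA_k'\|_2.\tag{6.7}
$$
As in (6.3), we have $N_{R_j}W^j\le CY_jN_{2R_j}h$. Put $Y_{k,j}(x)=\sup_{x+Q_{R_j+R_k}}Y_k$. Fubini's theorem gives
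$$
\|Y_kN_{R_k}W^j\|_2\le\|Y_{k,j}N_{R_j}W^j\|_2\le C\|Y_{k,j}\,Y_j\,N_{2R_j}h\|_2 .
$$
The field $h$ is deterministic. So (O1), (6.2) and $\kappa<d/s_2$ yield
$$
\big[\|Y_kN_{R_k}W\|_2\big]_s\le Cy_k(s_1)\sum_{j\ge-1}(j+2)\,y_j(s_2)\le Cy_k(s_1).
$$

For $j\ge0$, the field $W^j$ vanishes on $\Sigma_{R_j}$. Only the terms with $R_j\le C'R_k$ therefore contribute to the boundary factor in (6.7). Each contributes at most $C\|\mathbf 1_{\Sigma_{C''R_k}}Y_jN_{2R_j}h\|_2$. By (O1) and (6.1),
$$
\big[\|\mathbf 1_{\Sigma_{CR_k}}N_{R_k}W\|_2\big]_{s_2}\le C\tau_k^{1/2}\sum_jy_j(s_2)\le C\tau_k^{1/2}.
$$
Together with (6.4) for $t=s_1$, these estimates bound the $[\cdot]_s$ norm of the $k$-th term in (6.6) by $C\tau_ky_k(s_1)$. With (6.5), we conclude that
$$
[T]_s\le\frac CL\bigg(\Big(\sum_{R_k\le CL}R_k^{\frac12+\kappa-\frac d{2s}}\Big)^2+\sum_{R_k\le CL}R_k^{1+\kappa-\frac d{s_1}}\bigg).
$$
If $s<d$, take $s_1\in(s,d)$ and $\kappa$ small. Both sums are then bounded. If $d=s=2$, take $s_1$ close to $2$ and $\kappa$ small. The bracket is then at most $C_\gamma L^{1-\gamma}$. ∎

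## 7. Proof of Proposition D

Choose $i$ with $\iota_{e_i}p\ne0$. With positive probability, $a=I$ on $Q_1$ and $a=2I$ on $e_i+Q_1$. On this event, $\delta(ap)\ne0$ across the common face.

**(1)** Suppose $S(p)=0$. By (5.5) and stationarity, $E_\infty p=\Pi_D^{\mathcal H}p$ on every lattice cell $D$. On the event above, this equals $p$ on both cells. That contradicts $\delta(aE_\infty p)=0$.

**(2)** Let $\mathbb P_\theta$ be the checkerboard law in which $2I$ has probability $\theta\in[\frac12,\frac34]$, and let $\bar a_\theta$ be its homogenized coefficient. Sample $a'$ from $\mathbb P_\theta$ and regard it as a scalar. Let $w'\in p+\mathcal E(Q_L)$ be the minimizer for its energy $\nu'=\nu(Q_L,p)$.

The average of $w'$ is $p$, so Cauchy–Schwarz gives $2\nu'\ge(L^{-d}\int_{Q_L}1/a')^{-1}$. By Jensen's inequality, $2\,\mathbb E\nu'\ge(1-\theta/2)^{-1}\ge4/3$. Moreover,
$$
L^{-d}\int_{Q_L}\mathbf 1_{\{a'=2\}}\,w'\cdot p=L^{-d}\int_{Q_L}(a'-1)\,w'\cdot p=2\nu'-1 .
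$$
Hence $L^{-d}\,\mathbb E\int_{Q_L}\mathbf 1_{\{a'=2\}}|w'|^2\ge1/9$.

Now lower each value $2$ to $1$ independently with probability $(\theta-\frac12)/\theta\ge\theta-\frac12$. The resulting field has law $\mathbb P_{1/2}$. Using $w'$ as a competitor for it and letting $L\to\infty$ gives
$$
p\cdot(\bar a_\theta-\bar a_{1/2})p\ge(\theta-\tfrac12)/9 .
$$

Take $\theta=\frac12+36t$ and $A=\{\nu(Q_L,p)\ge\frac12p\cdot\bar a_{1/2}p+t\}$. For $t\ge C/L$, Theorem A gives $\mathbb P_\theta[A]\ge\frac12$. The relative entropy $H$ of $\mathbb P_\theta$ with respect to $\mathbb P_{1/2}$ on $Q_L$ is at most $CL^dt^2$. The entropy inequality gives
$$
\log\mathbb P_{1/2}[A]\ge-\frac{H+\log2}{\mathbb P_\theta[A]}\ge-CL^dt^2,
$$
where we used $L^dt^2\ge1$.

**(3)** Here $\mathrm du=p$, and the rescaled field $w=(\mathrm du^\varepsilon)(\cdot/L)$ equals $\Pi_U^{\mathcal H}p$, where $L=1/\varepsilon$ and $U=LU_0$. The field $F=E_\infty p-p$ is nonzero, since $\delta(ap)\ne0$ with positive probability. Expanding the square as in (5.4) and using (4.5) gives
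$$
\mathbb E\|w-p-F\|_U^2\le CL^{d-1}.
$$
Choose a mollifier $\varrho$ with $\langle|\varrho*F|^2\rangle>0$, and a ball $D$ compactly contained in $U_0$. Then
$$
L^{-d}\,\mathbb E\int_{LD}|\varrho*(w-p)|^2\,dx\longrightarrow|D|\,\langle|\varrho*F|^2\rangle>0 .
$$
By duality, the left side is at most $C\varepsilon^{-2}\,\mathbb E\|\mathrm du^\varepsilon-\mathrm du\|_{H^{-1}(U_0)}^2$ for small $\varepsilon$. ∎
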